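\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Qcyc}{\QQ_p^{\mathrm{cyc}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Embeddings of power series fields]{Embeddings of power series fields, spherical completeness, and residue fields of Fargues-Fontaine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

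\begin{abstract}
In characteristic $p$, the completed algebraic closure $K$ of $k((t))$ is known to have self-embeddings which are not automorphisms. We extend this to an arbitrary target: if $F$ is a complete algebraically closed extension of $K$, then all isometric $k$-linear embeddings $K \to F$ come from automorphisms of $F$ if and only if $F$ is spherically complete. For a large class of fields $F$, we show that the Fargues-Fontaine curve of $F$ has at least continuum many nonisomorphic residue fields. We also construct an $F$ whose curve has exactly two residue fields up to isomorphism, and an $F$ with no continuous endomorphisms besides the powers of Frobenius, whose curve has pairwise nonisomorphic residue fields.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following question. An \emph{analytic field} is a field which is complete for a real-valued nonarchimedean absolute value, possibly the trivial one.

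\begin{question} \label{Q:main}
Let $k$ be a trivially valued field, let $K$ be a completed algebraic closure of $k((t))$, and let $F$ be an algebraically closed analytic field extending $K$. Is every isometric $k$-linear embedding $K \to F$ the restriction of an isometric automorphism of $F$?
\end{question}

For $F = K$, this asks whether such self-embeddings of $K$ are surjective, which is the problem studied by Kedlaya and Temkin in \cite{kt}. The answer is known to be affirmative:
\begin{itemize}
\item when $F$ is spherically complete, by Kaplansky's theory \cite{kaplansky} (see Lemma~\ref{L:kaplansky}, and compare \cite[Theorem~3.3]{kp});
\item when $F = K$ and $k$ has characteristic $0$ \cite[Remark~3.3]{kt}.
\end{itemize}
It is known to be negative:
\begin{itemize}
\item when $F = K$ and $k$ has positive characteristic \cite[Theorem~1.2]{kt}.
\end{itemize}
The last result had been obtained earlier, over more general base fields, by Matignon and Reversat \cite[Th\'eor\`eme~2]{mr}. It was taken up again by Temkin \cite{temkin}.

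Fix a prime $p$. Our main result answers Question~\ref{Q:main} for every $F$ of characteristic $p$: the only affirmative cases are those supplied by Kaplansky.

\begin{theorem} \label{T:main}
In Question~\ref{Q:main}, suppose that $k$ has characteristic $p$. The following are equivalent.
\begin{enumerate}
\item[(a)] The field $F$ is spherically complete.
\item[(b)] Every isometric $k$-linear embedding $K \to F$ extends to an isometric automorphism of $F$.
\item[(c)] The orbit of $t$ under the continuous automorphisms of $F$ is a neighborhood of $t$.
\end{enumerate}
\end{theorem}

As $K$ is not spherically complete, the case $F = K$ recovers \cite[Theorem~1.2]{kt}. Taking $k = \FF_p$, one may apply the theorem to any nontrivially valued algebraically closed analytic field of characteristic $p$.

The proof uses series $\sum_n t^{a_n}$, with bounded exponents in $\ZZ[1/p]$, modeled on the one in \cite{kt}. The partial sums of such a series define a decreasing sequence of discs. The new point is that this sequence is universal: up to a translation, \emph{every} decreasing sequence of discs in $F$ with the same radii is obtained from it by substituting for $t$ a nearby element of $F$ (Proposition~\ref{P:universal}). No differentials are needed.

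As in \cite{kt}, there are consequences for the tilting correspondence. Let $F$ be a nontrivially valued algebraically closed analytic field of characteristic $p$. An \emph{untilt} of $F$ is a perfectoid field $C$ of characteristic $0$ with an isometric isomorphism $C^\flat \cong F$. The untilts are the residue fields at the closed points of the Fargues-Fontaine curve $X_F$. Answering a question from \cite[Remark~2.24]{ff-durham}, Kedlaya and Temkin showed that $\CC_p^\flat$ has two untilts which are not isomorphic as topological fields \cite[Theorem~1.3]{kt}. For general $F$ we prove the following, where $\Qcyc$ is the completion of $\QQ_p(\mu_{p^\infty})$.

\begin{theorem} \label{T:untilts}
Let $F$ be a nontrivially valued algebraically closed analytic field of characteristic $p$, and fix $\rho \in |F^\times|$ with $\rho < 1$.
\begin{enumerate}
\item[(a)] The field $F$ is spherically complete if and only if any two untilts of $F$ with $|p| = \rho$, each equipped with a continuous embedding of $\Qcyc$, are isomorphic as topological fields over $\Qcyc$.
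\item[(b)] Suppose that $F$ is the completed algebraic closure of $L(T)$, where $L \neq F$ is an algebraically closed analytic subfield (possibly trivially valued) and $T \subset F$ has cardinality less than $2^{\aleph_0}$. Then $F$ has at least $2^{\aleph_0}$ untilts with $|p| = \rho$ which are pairwise nonisomorphic as topological fields.
\end{enumerate}
\end{theorem}

We do not know whether the embeddings of $\Qcyc$ can be omitted from (a) for every $F$. They can be omitted for the fields in (b), and in the further cases of Remark~\ref{R:open}. For the analogous curve with $\FF_p((\pi))$ in place of $\QQ_p$, this issue does not arise. There the residue fields are copies of $F$, made into $\FF_p((\pi))$-algebras by $\pi \mapsto u$. By Theorem~\ref{T:main}, those with a given value of $|u|$ are all isomorphic over $\FF_p((\pi))$ exactly when $F$ is spherically complete.

Finally, we show that once spherical completeness fails, both extremes occur.

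\begin{theorem} \label{T:extremes}
\
\begin{enumerate}
\item[(a)] There is an algebraically closed analytic field $F$, immediate over $\CC_p^\flat$ and having a countable dense subset, whose only continuous endomorphisms are the integer powers of Frobenius. Distinct closed points of $X_F$ have residue fields which are not isomorphic as topological fields, and these fields have no continuous endomorphism except the identity.
\item[(b)] There is an algebraically closed analytic field $F$ of characteristic $p$ whose continuous automorphisms have exactly two orbits on $\{u \in F : 0 < |u| < 1\}$, and which has exactly two untilts up to isomorphism of topological fields.
\end{enumerate}
\end{theorem}

By (a), one cannot generalize \cite[Theorem~1.2]{kt} by asking for nonsurjective endomorphisms of $F$ itself. These exist when the set $T$ in Theorem~\ref{T:untilts}(b) is finite (Remark~\ref{R:finite}), but need not exist when it is countable. The diagonalization behind (a) is similar in spirit to the constructions of rigid real closed fields in \cite{ms, lange}.

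\section{Nests of discs and generalized power series}

We begin with some standard material on immediate extensions, and then introduce the series on which all of the proofs rest.

\begin{defn}
For a valued field $F$, write $v = -\log|\cdot|$, let $\kappa(F)$ be the residue field, and put $\frakm_F = \{u \in F : |u| < 1\}$ and $\Delta_F = \frakm_F \setminus \{0\}$. Field extensions are always isometric. We write $F^a$ for an algebraic closure and $\widehat{F^a}$ for its completion, taken inside the ambient algebraically closed analytic field if there is one. Recall that a continuous homomorphism $\sigma$ of nontrivially valued fields satisfies $v \circ \sigma = \lambda v$ for some $\lambda > 0$.
\end{defn}

\begin{defn}
A \emph{nest} over an analytic field $F$ is a sequence of closed discs, with centers $c_n \in F$ and nonincreasing radii $r_n$, such that $|c_{n+1} - c_n| \leq r_n$ and $\lim_n r_n > 0$. An element $x$ of an extension of $F$ \emph{fills} the nest if $|x - c_n| \leq r_n$ for all $n$. The fillers in a given field form an open set. Hence \emph{a nest which is filled in a field has a filler in any dense subfield}; we use this often.

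A \emph{hole} of $F$ is a nest over $F$ which is not filled in $F$. Thus $F$ is spherically complete if and only if it has no holes, or equivalently no proper immediate extensions. Every algebraically closed analytic field has a \emph{spherical completion}, that is, a spherically complete immediate extension, and this is again algebraically closed \cite{kaplansky}.
\end{defn}

\begin{lemma} \label{L:hole}
Let $\calN$ be a hole of an algebraically closed analytic field $F$, and let $x$ be a filler of $\calN$ in some extension.
\begin{enumerate}
\item[(a)] The extension $F(x)/F$ is transcendental and immediate, and its absolute value depends only on $\calN$. Hence $F_{\calN} := \widehat{F(x)^a}$ is an immediate extension of $F$ which is determined by $\calN$ up to isomorphism.
\item[(b)] If a hole $\calN'$ of $F$ is filled in $F_{\calN}$, then $\calN$ is filled in $F_{\calN'}$.
\end{enumerate}
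\end{lemma}
\begin{proof}
Given $c \in F$, choose $n$ with $|c_n - c| > r_n$. Then $|(x-c)/(c_n - c) - 1| < 1$. Factoring polynomials into linear factors gives (a). For (b), choose a filler $y \in F(x)^a$ of $\calN'$. Since $y \notin F$, we have $x \in F(y)^a$.
\end{proof}

If $\calN$ is already filled in $F$, we put $F_{\calN} = F$. We use Kaplansky's uniqueness theorem in the following form.

\begin{lemma} \label{L:kaplansky}
Let $M$ and $S$ be algebraically closed analytic fields, with $S$ spherically complete and $|M^\times| \subseteq |S^\times|$. Let $\sigma: L \to S$ be an isometric embedding of a subfield $L$ of $M$. Let $(y_i)$ be a transcendence basis of $\kappa(M)$ over $\kappa(L)$, and let $(z_i)$ be a family in $\kappa(S)$ which is algebraically independent over $\kappa(\sigma L)$. Then $\sigma$ extends to an isometric embedding $M \to S$ inducing $y_i \mapsto z_i$. This embedding is surjective if $M$ is spherically complete, $|M^\times| = |S^\times|$, and $(z_i)$ is a transcendence basis.
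\end{lemma}
\begin{proof}
Lift the $y_i$ to $M$ and the $z_i$ to $S$. Choose also elements of $|M^\times|$ giving a basis of $(|M^\times|/|L^\times|) \otimes \QQ$, and lift them to both fields. The monomials in all of these lifts are orthogonal over $L$, respectively over $\sigma L$, so matching the lifts extends $\sigma$ isometrically. Extend further to the completed algebraic closure $L'$ of the resulting field. Now $M/L'$ is immediate, so any $x \in M \setminus L'$ fills a hole of $L'$. The image of this hole is filled in $S$, so $\sigma$ extends to $\widehat{L'(x)^a}$ by Lemma~\ref{L:hole}(a). Zorn's lemma gives an extension to $M$. Under the last hypotheses, $S$ is an immediate extension of the spherically complete field $\sigma M$, and so equals it.
\end{proof}

\begin{lemma} \label{L:monomials}
Let $(\delta_{1,n}, \dots, \delta_{m,n})$, for $n$ in an infinite set, be tuples of nonzero elements of a valued field. If they are all zeros of one nonzero polynomial, then there is a nonzero $(e_1, \dots, e_m) \in \ZZ^m$ such that $\sum_i e_i v(\delta_{i,n})$ takes the same value for infinitely many $n$.
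\end{lemma}
\begin{proof}
At each zero, two distinct terms of the polynomial have equal valuation. The same pair of terms occurs for infinitely many $n$.
\end{proof}

For the rest of this section, $F$ is an algebraically closed analytic field of characteristic $p$.

\begin{defn} \label{D:admissible}
Let $a_0 < a_1 < \cdots$ be positive elements of $\ZZ[1/p]$ with finite limit $a$. Write $a_n = d_n/q_n$, where $d_n$ is an integer prime to $p$ and $q_n$ is a power of $p$, and put
\[
w_n := q_n(a_{n+1} - a_n).
\]
The sequence $(a_n)$ is \emph{admissible} if:
\begin{enumerate}
\item[(i)] $w_{n+1} \geq q_n(a - a_n) + 1$ for all $n$; and
\item[(ii)] $(a - a_{n+1})/(a - a_n) \to 0$.
\end{enumerate}
By (i) we have $w_{n+1} > w_n + 1$, so $w_n \to \infty$ and $q_n \to \infty$. Any subsequence of an admissible sequence is admissible, and passing to it does not decrease $w_0$.

There are admissible sequences with any given limit $a > 0$ and with $w_0$ arbitrarily large. Indeed, put $\epsilon_n = a/(n+3)!$ and choose $a_n \in (a - 2\epsilon_n, a - \epsilon_n)$ recursively. Whatever the later choices are, we have $w_n > q_n(\epsilon_n - 2\epsilon_{n+1})$, so it suffices to take each $q_n$ large enough.
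\end{defn}

\begin{defn}
Fix an admissible sequence. For $u \in \Delta_F$ and an infinite set $I \subseteq \NN = \{0,1,\dots\}$, let $\calN_I(u)$ be the nest whose $n$-th disc has
\[
\text{center } \sum_{i \in I,\, i \leq n} u^{a_i} \qquad \text{and radius } |u|^{a_{n+1}}.
\]
Write $\calN(u)$ for $\calN_{\NN}(u)$. The nest $\calN_I(u)$ has the same fillers as the nest $\calN(u)$ formed from the subsequence $(a_i)_{i \in I}$. A continuous homomorphism $\sigma$ takes fillers of $\calN_I(u)$ to fillers of $\calN_I(\sigma u)$.
\end{defn}

Suppose that $v(u'/u - 1) = w\, v(u)$ with $0 < w < \infty$. Since $d_i$ is prime to $p$ and $q_i$-th roots are additive, we have
\begin{equation} \label{eq:term}
v\big((u')^{a_i} - u^{a_i}\big) = \ell_i(w)\, v(u), \qquad \text{where } \ell_i(w) := a_i + w/q_i.
\end{equation}
By Definition~\ref{D:admissible},
\begin{equation} \label{eq:ell}
\ell_i(w_i) = a_{i+1}, \qquad \ell_i(w) > a \ \text{ for } w \geq w_{i+1}.
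\end{equation}

\begin{prop} \label{P:universal}
Fix an admissible sequence.
\begin{enumerate}
\item[(a)] Let $t \in \Delta_F$, and let $E_0 \supseteq E_1 \supseteq \cdots$ be closed discs in $F$ such that $E_n$ has radius $|t|^{a_{n+1}}$ and $t^{a_0} \in E_0$. Then there is $u \in F$ with $|u/t - 1| \leq |t|^{w_0}$ and $\calN(u) = (E_n)_n$.
\item[(b)] If $u \in \Delta_F$ and $x \in F$ fills $\calN_I(u)$ for some infinite $I$, then $u \in \widehat{\FF_p(x)^a}$.
\end{enumerate}
\end{prop}

Part (b) is the analogue of what Kedlaya and Temkin prove about their series by means of completed differentials.

\begin{proof}
For $u \in \Delta_F$, put $f_n(u) = \sum_{i \leq n} u^{a_i}$, let $D_n(u)$ be the $n$-th disc of $\calN(u)$, and put
\[
U_n(u) = \{u' \in F : |u'/u - 1| \leq |u|^{w_n}\}.
\]
We claim that
\begin{equation} \label{eq:image}
f_m(U_n(u)) = D_n(u) \qquad (m \geq n).
\end{equation}
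For $w \geq w_n$, we have $\ell_n(w) \geq a_{n+1}$, with equality when $w = w_n$. We also have $\ell_i(w) > a_{n+1}$ for $i \neq n$: this follows from \eqref{eq:ell} if $i < n$, and from $a_i \geq a_{n+1}$ if $i > n$. So \eqref{eq:term} gives $|f_m(u') - f_m(u)| \leq |u|^{a_{n+1}}$ for $u' \in U_n(u)$, with equality for $u' = u(1 + u^{w_n})$. Now $f_m(u')$ is a nonconstant polynomial over $\FF_p$ in $(u')^{1/q}$ for some power $q$ of $p$, and $(u')^{1/q}$ runs over a closed disc with radius in $|F^\times|$. Since $F$ is algebraically closed, a nonconstant polynomial maps such a disc onto a closed disc. Thus $f_m(U_n(u))$ is the closed disc of radius $|u|^{a_{n+1}}$ around $f_m(u)$, which is $D_n(u)$. This proves \eqref{eq:image}. It also shows that $D_n(u') = D_n(u)$ for $u' \in U_n(u)$.

To prove (a), put $u_0 = t$, so that $D_0(u_0) = E_0$. Suppose that $D_n(u_n) = E_n$. By \eqref{eq:image} there is $u_{n+1} \in U_n(u_n)$ with $f_{n+1}(u_{n+1}) \in E_{n+1}$, and then $D_{n+1}(u_{n+1}) = E_{n+1}$. The discs $U_n(u_n)$ are nested and their radii tend to $0$, so they have a common point $u \in F$. Then $D_n(u) = D_n(u_n) = E_n$ for all $n$.

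To prove (b), pass to a subsequence to assume $I = \NN$. By \eqref{eq:image}, for each $n$ there is $u_n \in U_n(u)$ with $f_n(u_n) = x$. The $u_n$ are algebraic over $\FF_p(x)$ and converge to $u$.
\end{proof}

Theorem~\ref{T:main} needs nothing more. For the other results, we must also know how a filler moves when $u$ does.

\begin{lemma} \label{L:move}
Let $u, u' \in \Delta_F$ satisfy $v(u'/u - 1) = w\,v(u)$ with $0 < w < \infty$, and let $x, x' \in F$ fill $\calN_I(u)$ and $\calN_I(u')$ respectively. Assume that $w \notin (w_i, w_{i+1})$ for all $i \in I$, and let $j$ be the least element of $I$ with $w \leq w_j$. Then
\[
a_j\, v(u) < v(x' - x) \leq a_{j+1}\, v(u).
\]
\end{lemma}
\begin{proof}
We have $a_j < \ell_j(w) \leq a_{j+1}$. If $i \in I$ and $i < j$, then $w \geq w_{i+1}$, so $\ell_i(w) > a$. If $i > j$, then $\ell_i(w) > a_{j+1}$. Finally, $x$ and $x'$ differ from the centers of the $(j+1)$-st discs by elements of valuation at least $a_{j+2}v(u)$. Hence $v(x' - x) = \ell_j(w) v(u)$ by \eqref{eq:term}.
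\end{proof}

For $\gamma \in \ZZ_p^\times$ and $u \in \Delta_F$, put $[\gamma]u = (1+u)^\gamma - 1$. This is a power series in $u$ over $\FF_p$ with nonzero linear term. It defines an action of $\ZZ_p^\times$ on $\Delta_F$ which preserves absolute values and distances, and which commutes with continuous homomorphisms.

\begin{lemma} \label{L:independent}
Let $L$ be an algebraically closed analytic subfield of $F$, and let $u \in \Delta_F \setminus L$. Let $I_1, \dots, I_m \subset \NN$ be infinite sets of even integers with pairwise finite intersections. Suppose that $x_i \in F$ fills $\calN_{I_i}([\gamma_i]u)$, where $\gamma_i \in \ZZ_p^\times$. Then $x_1, \dots, x_m$ are algebraically independent over $L$.
\end{lemma}
\begin{proof}
We perturb $u$ over $L$, as in \cite[\S 3]{temkin}. Put $u_n = u(1 + u^{w_n})$. For large $n$ we have $|u_n - u| < \dist(u, L)$, so $|(u_n - c)/(u - c) - 1| < 1$ for all $c \in L$. Hence $u \mapsto u_n$ defines an isometric isomorphism $L(u) \to L(u_n)$ over $L$ which induces the identity on residue fields. By Lemma~\ref{L:kaplansky}, it extends to an isometric embedding $\sigma_n$ of $F$ into a fixed spherical completion $\Omega$ of $F$.

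Put $\delta_{i,n} = \sigma_n(x_i) - x_i$, and let $j(i,n)$ be the least element of $I_i$ which is at least $n$. Since $\sigma_n(x_i)$ fills $\calN_{I_i}([\gamma_i]u_n)$, we may apply Lemma~\ref{L:move} in $\Omega$ with $w = w_n$. It gives
\[
v(\delta_{i,n}) = (a - \epsilon_{i,n})\,v(u), \qquad a - a_{j(i,n)+1} \leq \epsilon_{i,n} < a - a_{j(i,n)}.
\]
Suppose that $Q(x_1, \dots, x_m) = 0$ for a nonzero polynomial $Q$ over $L$. Applying $\sigma_n$, we see that $(\delta_{i,n})_i$ is a zero of $Q(x_1 + X_1, \dots, x_m + X_m)$. By Lemma~\ref{L:monomials}, some nontrivial integer combination $\sum_i e_i \epsilon_{i,n}$ is constant for infinitely many $n$. The constant is $0$ because $\epsilon_{i,n} \to 0$. But for large $n$, the $j(i,n)$ are distinct even integers, and if $j(i',n) > j(i,n) = j$, then
\[
\epsilon_{i',n}/\epsilon_{i,n} < (a - a_{j+2})/(a - a_{j+1}).
\]
The right side tends to $0$ by condition (ii). So for large $n$, one nonzero term of $\sum_i e_i \epsilon_{i,n}$ exceeds the sum of the others in size, a contradiction.
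\end{proof}

\section{Proofs and examples}

We now prove the three theorems in order.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (a), and let $\sigma: K \to F$ be isometric and $k$-linear. Both $\kappa(K)$ and $\kappa(\sigma K)$ equal the algebraic closure of $k$ in $\kappa(F)$. So (b) follows from Lemma~\ref{L:kaplansky}, with $M = S = F$ and $z_i = y_i$.

Assume (b). For any $u \in F$ with $|u| = |t|$, the substitution $t \mapsto u$ extends to an isometric $k$-linear embedding $K \to F$. Hence the orbit of $t$ contains all such $u$, and (c) holds.

Assume (c), and suppose that $F$ has a hole. After multiplying it by a power of $t$, we may assume that its radii tend to $|t|^a$ for some $a > 0$. They are all larger than $|t|^a$, since otherwise the discs would stabilize. Choose an admissible sequence with limit $a$, with $w_0$ so large that the disc
\[
U = \{u \in F : |u/t - 1| \leq |t|^{w_0}\}
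\]
lies in the orbit of $t$. Let $E_n$ be the closed disc of radius $|t|^{a_{n+1}}$ which contains all but finitely many discs of the hole. Each disc of the hole contains some $E_n$, so $(E_n)_n$ is a hole too. After a translation we have $t^{a_0} \in E_0$. By Proposition~\ref{P:universal}(a), there is $u \in U$ such that $\calN(u)$ is not filled in $F$.

Applying the same proposition to the discs of the same radii centered at $t^{a_0}$, we find $u' \in U$ such that $\calN(u')$ is filled in $F$. No continuous automorphism of $F$ can take $u'$ to $u$. This contradicts the choice of $U$.
\end{proof}

\begin{remark} \label{R:tilting}
We recall what we need about tilting. It is functorial in continuous homomorphisms. For a perfectoid field $E$, it is an equivalence between perfectoid fields over $E$ and over $E^\flat$, and $E$ is algebraically closed if and only if $E^\flat$ is \cite[\S 3, \S 5]{scholze}. For algebraically closed $F$, the closed points of $X_F$ correspond to the untilts of $F$ up to isomorphism of untilts and Frobenius twist \cite[Th\'eor\`eme~6.5.2]{ff}.

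Let $\varepsilon = (1, \zeta_p, \zeta_{p^2}, \dots)$ be a compatible system of primitive roots of unity. The tilt of $\Qcyc$ is the completed perfect closure of $\FF_p((\varepsilon - 1))$, and $\gamma \in \ZZ_p^\times = \mathrm{Gal}(\QQ_p(\mu_{p^\infty})/\QQ_p)$ acts on it by $\varepsilon \mapsto \varepsilon^\gamma$. So each $u \in \Delta_F$ determines, through $\varepsilon - 1 \mapsto u$, an untilt $C_u$ of $F$ containing $\Qcyc$, in which $|p| = |u|^{(p-1)/p}$. Every untilt admits a continuous embedding of $\Qcyc$, and every untilt with such an embedding arises in this way. A continuous isomorphism $C_u \to C_{u'}$ restricts on $\Qcyc$ to an element of $\ZZ_p^\times$. Consequently:
\begin{enumerate}
\item[(1)] $C_u \cong C_{u'}$ as topological fields over $\Qcyc$ if and only if some continuous automorphism of $F$ takes $u$ to $u'$;
\item[(2)] $C_u \cong C_{u'}$ as topological fields if and only if some continuous automorphism of $F$ takes $u$ to $[\gamma]u'$ for some $\gamma \in \ZZ_p^\times$.
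\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:untilts}]
By Remark~\ref{R:tilting}(1), the condition in (a) says that the open set $\Sigma = \{u \in F : |u| = \rho^{p/(p-1)}\}$ lies in one orbit of the continuous automorphisms of $F$. So (a) follows from Theorem~\ref{T:main}, with $k = \FF_p$ and $t \in \Sigma$.

For (b), note that the proper subfield $L$ has empty interior in $F$, so we can choose $t \in \Sigma \setminus L$. Fix an admissible sequence with $|t|^{1 + w_0} < \dist(t, L)$. Fix also a family $\calA$ of $2^{\aleph_0}$ infinite sets of even natural numbers with pairwise finite intersections (for instance, the branches of a binary tree whose vertices are the even natural numbers). For $u \in \Sigma \setminus L$, put
\[
\calA(u) = \{I \in \calA : \calN_I([\gamma]u) \text{ is filled in } F \text{ for some } \gamma \in \ZZ_p^\times\}.
\]
By Remark~\ref{R:tilting}(2), this set depends only on the isomorphism class of the topological field $C_u$.

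For each $I \in \calA(u)$, choose a corresponding filler in the dense subfield $L(T)^a$. These fillers are algebraically independent over $L$ by Lemma~\ref{L:independent}, so the cardinality of $\calA(u)$ is at most that of $T$. On the other hand, let $I \in \calA$. Apply Proposition~\ref{P:universal}(a) to the subsequence $(a_i)_{i \in I}$ and to a nest of concentric discs. This gives $u$ with $|u - t| \leq |t|^{1+w_0}$ such that $\calN_I(u)$ is filled in $F$. Thus $u \in \Sigma \setminus L$ and $I \in \calA(u)$.

The sets $\calA(u)$ therefore cover $\calA$. Their cardinalities are bounded by a cardinal less than $2^{\aleph_0}$, so at least $2^{\aleph_0}$ of them are distinct.
\end{proof}

\begin{remark} \label{R:finite}
Let $F = \widehat{L(t)^a}$ have characteristic $p$, where $L$ is an algebraically closed analytic subfield and $t \in \Delta_F \setminus L$. Any $F$ as in Theorem~\ref{T:untilts}(b) with $T$ finite has this form, after enlarging $L$. By the two parts of Theorem~\ref{T:untilts}, $F$ is not spherically complete. By Theorem~\ref{T:main}, some $u$ with $|u - t| < \dist(t, L)$ is outside the orbit of $t$. Then $t \mapsto u$ extends to an isometric $L$-linear endomorphism of $F$ which is not surjective. This recovers, in characteristic $p$, the endomorphisms found in \cite{mr, temkin}.
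\end{remark}

For the proof of Theorem~\ref{T:extremes}(a), fix an admissible sequence. Call a field \emph{small} if it is an algebraically closed analytic field, is immediate over $\CC_p^\flat$, and has a countable dense subset. Such a field has residue field $\overline{\FF}_p$ and value group isomorphic to $\QQ$. If $F$ is small, then so is $F_{\calN}$ for any nest $\calN$ over $F$.

\begin{lemma} \label{L:small}
Let $F$ be a small field.
\begin{enumerate}
\item[(a)] For disjoint infinite sets $I, J \subset \NN$, the set
\[
Z_{I,J}(F) = \{u \in \Delta_F : \calN_I(u) \text{ and } \calN_J(u) \text{ are filled in } F\}
\]
is countable.
\item[(b)] Let $u \in \Delta_F$, and let $\calN'$ be a hole of $F$. Then $\calN'$ is filled in $F_{\calN_I(u)}$ for only countably many infinite $I \subseteq \NN$.
\item[(c)] Let $u, u' \in \Delta_F$ be multiplicatively independent. Then $\calN_I(u')$ is filled in $F_{\calN_I(u)}$ for only countably many infinite $I \subseteq \NN$.
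\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be a countable dense subfield of $F$.

(a) To $u \in Z_{I,J}(F)$, attach its class in the countable group $F^\times/(1 + \frakm_F)$, together with fillers in $P$ of $\calN_I(u)$ and $\calN_J(u)$. Suppose that $u \neq u'$ have the same class, and write $v(u'/u - 1) = w\,v(u)$. The number $w$ lies in at most one interval $(w_i, w_{i+1})$, so Lemma~\ref{L:move} applies to at least one of $I$ and $J$. The corresponding fillers are then distinct. Hence $u$ is determined by the attached data.

(b) Let $x_I$ and $x_J$ fill $\calN_I(u)$ and $\calN_J(u)$ in some extension of $F$, where $I \neq J$. If $n$ is the least integer lying in exactly one of $I$ and $J$, then
\begin{equation} \label{eq:difference}
x_J - x_I = \pm u^{a_n}(1 + \eta), \qquad v(\eta) \geq (a_{n+1} - a_n)\,v(u) = \frac{w_n}{q_n}\,v(u),
\end{equation}
where the sign depends only on which set contains $n$. In particular $x_I \neq x_J$. So the sets of fillers of the various $\calN_I(u)$ in the small field $F_{\calN'}$ are disjoint open sets, and only countably many are nonempty. Now apply Lemma~\ref{L:hole}(b).

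(c) Since $F$ is small, there are nonzero integers $i, j$ with $\omega := u^i (u')^j \in 1 + \frakm_F$. By hypothesis $\omega \neq 1$, so $b := v(\omega - 1)$ is positive and finite.

Suppose that there are uncountably many sets $I$ as in the statement. For each of them, choose a filler $x_I$ of $\calN_I(u)$ in a fixed spherical completion $\Omega$ of $F$. Then $\calN_I(u')$ is filled in $\widehat{F(x_I)^a}$, and hence by some $y_I \in P(x_I)^a$. As $P[X,Y]$ is countable, a single nonzero polynomial vanishes at $(x_I, y_I)$ for uncountably many $I$. This uncountable subset of the Cantor space $2^{\NN}$ contains a nonisolated point, which we call $I$. So for infinitely many $n$, it contains a set $J$ which first differs from $I$ at $n$. We may assume that the sign in \eqref{eq:difference} is the same for all of these $n$. The points $\pm(x_J - x_I, y_J - y_I)$ then lie on a fixed plane curve over $\Omega$, and have the form
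\[
(\delta_n, \delta'_n) = \big(u^{a_n}(1 + \eta_n),\ (u')^{a_n}(1 + \eta'_n)\big), \qquad q_n v(\eta_n) \to \infty, \quad q_n v(\eta'_n) \to \infty.
\]
Put $\theta_n = \delta_n^i (\delta'_n)^j - 1$. The points $(\delta_n, \theta_n)$ also lie on a fixed plane curve, since they are the images of the previous points under a morphism from the torus to the plane. We have $v(\delta_n) = a_n v(u)$. Since $v(\omega^{a_n} - 1) = b/q_n$, we also have $v(\theta_n) = b/q_n$ for large $n$.

By Lemma~\ref{L:monomials}, there is $(e, e') \neq (0,0)$ such that $e a_n v(u) + e' b/q_n$ is constant for infinitely many $n$. Letting $n \to \infty$ shows that the constant is $e a\, v(u)$, so
\[
e' b = e\, q_n(a - a_n)\, v(u)
\]
for infinitely many $n$. But $q_n(a - a_n) > w_n \to \infty$. This forces $e = e' = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:extremes}(a)]
We construct small fields $\CC_p^\flat = F_0 \subseteq F_1 \subseteq \cdots$ and finite sets of nests $\emptyset = \calH_0 \subseteq \calH_1 \subseteq \cdots$, such that the members of $\calH_m$ are holes of $F_m$. When $F_m$ is constructed, we fix a countable dense subset $B_m$ of $\Delta_{F_m}$. Each step carries out one task, of one of the following two kinds.
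\begin{enumerate}
\item[(A)] Given $u \in \bigcup_m B_m$, choose disjoint infinite sets $I(u), J(u)$, and enlarge the current field so that it fills $\calN_{I(u)}(u)$ and $\calN_{J(u)}(u)$.
\item[(B)] Given $u$ for which (A) has been done, and $u' \in \bigcup_m Z_{I(u),J(u)}(F_m)$ multiplicatively independent of $u$, choose an infinite set $I$. Enlarge the current field so that it fills $\calN_I(u)$ but not $\calN_I(u')$, and add $\calN_I(u')$ to the current set of holes.
\end{enumerate}
Each task can be done without filling any of the finitely many holes already listed. For (A), apply Lemma~\ref{L:small}(b) twice, taking $I(u)$ among the even integers and $J(u)$ among the odd ones. For (B), apply parts (b) and (c) of that lemma. By part (a), only countably many tasks have arisen at any stage. We can therefore schedule them so that each is eventually done.

Let $F$ be the completion of $\bigcup_m F_m$. It is small. A nest filled in $F$ has a filler in some $F_m$, so the members of $\bigcup_m \calH_m$ are holes of $F$.

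Let $\sigma$ be a continuous endomorphism of $F$. Take $u \in \bigcup_m B_m$ and put $u' = \sigma(u)$. By (A), the nests $\calN_{I(u)}(u')$ and $\calN_{J(u)}(u')$ are filled in $F$, and hence by elements of some $F_m$. Proposition~\ref{P:universal}(b) shows that $u' \in F_m$, so $u' \in Z_{I(u),J(u)}(F_m)$. If $u$ and $u'$ were multiplicatively independent, (B) would give a set $I$ such that $\calN_I(u)$ is filled in $F$ and $\calN_I(\sigma u)$ is not, which is impossible. Thus $u$ and $\sigma(u)$ are multiplicatively dependent for all $u$ in a dense subset of $\Delta_F$.

Write $v \circ \sigma = (j/i)\, v$ with $i, j$ coprime positive integers, and put $\chi(x) = \sigma(x)^i x^{-j}$. This is a continuous endomorphism of the group $F^\times$. We have shown that it maps a dense subset of $\Delta_F$ into the closed subgroup $\overline{\FF}_p^\times$. Since $\Delta_F$ generates $F^\times$, all values of $\chi$ lie in $\overline{\FF}_p^\times$. But $\chi$ preserves $1 + \frakm_F$, so it is trivial there:
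\[
(1 + \sigma u)^i = (1 + u)^j \qquad (u \in \frakm_F).
\]
Subtracting $1$ and comparing valuations shows that $j/i \in p^{\ZZ}$. So $i$ and $j$ are powers of $p$, and the identity becomes $\sigma(u)^i = u^j$. Hence $\sigma$ is a power of Frobenius.

A continuous isomorphism between two untilts of $F$ tilts to a power of Frobenius, so the two untilts define the same closed point of $X_F$. A continuous endomorphism of an untilt $C$ fixes $p$, so it is isometric, and its tilt is therefore the identity. As $C$ is algebraically closed, the projection $C^\flat = \varprojlim_{x \mapsto x^p} C \to C$ is surjective. So the endomorphism is itself the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:extremes}(b)]
Let $k_0 \subset k_1 \subset \cdots$ be algebraic closures of the rational function fields $\FF_p(s_1, \dots, s_n)$. The Hahn series field $S_n = k_n((t^{\QQ}))$ is algebraically closed and spherically complete. Let $F$ be the completion of $S_\infty = \bigcup_n S_n$. The partial sums of $\sum_{n \geq 1} s_n t^{1 - 1/n}$ define a nest with no filler in any $S_n$, so $F$ is not spherically complete. By Theorem~\ref{T:main}, its continuous automorphisms have at least two orbits on $\Delta_F$.

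We will show that each of $\Delta_F \cap S_\infty$ and $\Delta_F \setminus S_\infty$ lies in a single orbit. These sets are then the two orbits. They are stable under $\ZZ_p^\times$ because each $S_n$ is closed, so the statement about untilts will follow from Remark~\ref{R:tilting}(2).

The substitutions $t \mapsto t^\lambda$, for $\lambda \in \QQ_{>0}$, preserve each $S_n$. So we need only compare elements $u, u' \in \Delta_F$ with $|u| = |u'|$. Suppose first that $u, u' \in S_n$. Lemma~\ref{L:kaplansky} gives an isometric automorphism of $S_n$ taking $u$ to $u'$, and extends it in turn to automorphisms of $S_{n+1}, S_{n+2}, \dots$, and so to $F$.

Now suppose that $u, u' \notin S_\infty$. By a \emph{partial map}, we mean an isometric isomorphism $\sigma: M \to M'$ between algebraically closed subfields of some $S_n$ such that
\[
|u - x| = |u' - \sigma x| \qquad (x \in M).
\]
The identity of $k_0$ is a partial map. We claim that any partial map extends to one with domain $S_m$, for every large $m$. Granting this, we apply the claim alternately to partial maps and to their inverses, exchanging the roles of $u$ and $u'$. The result is an isometric automorphism of $S_\infty$ satisfying the displayed condition, and its extension to $F$ takes $u$ to $u'$.

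To prove the claim, take $m$ so large that $M \subseteq S_m$ and $d := \dist(u, S_m) < \dist(u, M)$. Since $S_m$ is spherically complete, there is $c \in S_m$ with $|u - c| = d > 0$. Choose $n$ and $e \in S_n$ such that $M' \subseteq S_n$ and $|u' - e| < d$. Then $d < |e| = |u'| < 1$, so $d = |e|^\alpha$ for some $\alpha \in \QQ$. Choose a value of $e^\alpha$ in $S_n$, and put
\[
c' = e + s_{n+1} e^\alpha,
\]
so that $|u' - c'| = d$. For $x \in M$, we have
\[
|c - x| = |u - x| = |u' - \sigma x| = |c' - \sigma x|.
\]
Hence $\sigma$ extends to an isometric isomorphism $M(c) \to M'(c')$ taking $c$ to $c'$. Moreover, $(c' - x')/(e - x') \in 1 + \frakm_F$ for all $x' \in M'$, so $\kappa(M'(c')) \subseteq k_n$. By Lemma~\ref{L:kaplansky}, we can extend further to an isometric embedding $\sigma: S_m \to S_{n+m+1}$ which sends a transcendence basis of $k_m$ over $\kappa(M(c))$ into $\{s_{n+2}, \dots, s_{n+m+1}\}$. In particular, $s_{n+1} \notin \kappa(\sigma S_m)$.

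The field $\sigma S_m$ is algebraically closed, so it contains a value of $(c')^\alpha$. The residue of $(u' - c')/(c')^\alpha$ is $s_{n+1}$ times a root of unity. If some $y \in \sigma S_m$ satisfied $|u' - y| < d$, then $(y - c')/(c')^\alpha \in \sigma S_m$ would have the same residue, which is impossible. Thus $c'$ is a nearest point to $u'$ in $\sigma S_m$. For $x \in S_m$, it follows that
\[
|u' - \sigma x| = \max\{d, |c' - \sigma x|\} = \max\{d, |c - x|\} = |u - x|,
\]
which proves the claim.
\end{proof}

\begin{remark} \label{R:open}
We leave open whether every algebraically closed analytic field $F$ of characteristic $p$ which is not spherically complete has two untilts, with the same value of $|p|$, that are not isomorphic as topological fields. The obstacle is the element $\gamma$ in Remark~\ref{R:tilting}(2). Besides the fields of Theorem~\ref{T:untilts}(b), the answer is affirmative in the following two cases.

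First, suppose that $F$ contains a nontrivially valued, perfect, spherically complete subfield $S$. For $t \in \Delta_S$, all of the nests $\calN([\gamma]t)$ are filled in $S$. For a suitable admissible sequence, the proof of Theorem~\ref{T:main} gives $u$ with $|u| = |t|$ such that $\calN(u)$ is a hole of $F$. Hence $C_t \not\cong C_u$.

Second, suppose that $F$ is the completed union of a strictly increasing sequence of algebraically closed analytic subfields. By the Baire category theorem, some $t \in \Delta_F$ lies in none of them. By Proposition~\ref{P:universal}(b), no $\calN([\gamma]t)$ is filled in $F$. By Proposition~\ref{P:universal}(a), $\calN(u)$ is filled in $F$ for some $u$ with $|u| = |t|$. Again $C_t \not\cong C_u$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ff-durham}
L. Fargues and J.-M. Fontaine, Vector bundles on curves and $p$-adic Hodge theory, in \emph{Automorphic Forms and Galois Representations, Vol.~2}, London Math. Soc. Lecture Note Ser. 415, Cambridge Univ. Press, 2014.

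\bibitem{ff}
L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem{kaplansky}
I. Kaplansky, Maximal fields with valuations, \emph{Duke Math. J.} \textbf{9} (1942), 303--321.

\bibitem{kp}
K.\,S. Kedlaya and B. Poonen, Orbits of automorphism groups of fields, \emph{J. Algebra} \textbf{293} (2005), 167--184.

\bibitem{kt}
K.\,S. Kedlaya and M. Temkin, Endomorphisms of power series fields and residue fields of Fargues-Fontaine curves, \emph{Proc. Amer. Math. Soc.} \textbf{146} (2018), 489--495.

\bibitem{lange}
M. Lange, Some more rigid real closed fields, arXiv:2608.16766.

\bibitem{ms}
D. Marker and C. Steinhorn, Rigid real closed fields, arXiv:2407.00542.

\bibitem{mr}
M. Matignon and M. Reversat, Sous-corps ferm\'es d'un corps valu\'e, \emph{J. Algebra} \textbf{90} (1984), 491--515.

\bibitem{scholze}
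P. Scholze, Perfectoid spaces, \emph{Publ. Math. IH\'ES} \textbf{116} (2012), 245--313.

\bibitem{temkin}
M. Temkin, Topological transcendence degree, \emph{J. Algebra} \textbf{568} (2021), 35--60.

\end{thebibliography}

\end{document}
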